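# Single-Atom Switching of a Bose-Einstein Condensate in a Triple Well Potential at the Speed Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate in three coupled wells can act as a transistor, with the population of the middle well controlling the flow between the other two. We determine the largest gain that this device can deliver in a given time. If the tunneling frequencies do not exceed $J$, no choice of potentials or interactions moves more than a fraction $\sin^4(JT/\sqrt2)$ of a large condensate into the drain in a time $T\le\pi/(\sqrt2J)$. We prove that a transistor controlled by a single atom attains this bound as the number $N$ of source atoms grows, for any fixed nonzero limit on the gate interaction. One atom can therefore switch essentially all $N$ atoms, with vanishing error probability, in the shortest time in which they can be moved at all. The protocol modulates the well depths, the barriers and the gate interaction. It tolerates Poissonian number fluctuations and needs no phase reference. A static structure is also shown to give unbounded gain, in a time of order $\sqrt N/J$.

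## I. INTRODUCTION

Circuits of cold atoms need an element in which a few atoms control many [1]. Stickney, Anderson and Zozulya [2] proposed a triple well for this purpose. Its left, middle and right wells serve as source, gate and drain, and atoms placed in the gate shift it into resonance with the source. Their numerical solutions gave a gain of 50–60 after 20 inverse tunneling frequencies, provided that the gate and source phases differed by less than about $\pi/2$.

In this paper we find the limit of this device. A single gate atom can switch $N$ source atoms with a gain approaching

$$G=N\sin^4(JT/\sqrt2),\qquad T\le T_0=\frac{\pi}{\sqrt2J},\tag{1}$$

and no protocol does better to leading order in $N$. The limit is the same as for unconditional transfer. For a large condensate, making the transfer depend on one atom costs no time.

The transistor works in two stages. In a short first stage the source drives the gate, whose nonlinearity turns one atom into a small coherent seed and leaves an empty gate empty. In the second stage the gate is lowered at exactly the rate that compensates the interaction energy of the growing seed. A seeded gate stays resonant and passes the condensate at full speed. An empty gate stays detuned and blocks it.

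Later studies of the triple well treated steady currents and differential gain, together with an experiment [3], as well as thermalization of the drain [4], switching of dipolar bosons by an external field [5], and coherent emission [6]. Single-atom control using a second species was proposed in Refs. [7,8]. An avalanche triggered by one photon in a bistable cavity was recently studied numerically [9].

The closest work is that of Tichy, Pedersen, Mølmer and Sherson [10]. In their single-species transistor one gate atom conditions the transfer of a known number of atoms, and only the well depths are varied. Their analytic sequence moves the atoms one at a time and holds in the limit of strong interaction. Summing its pulse lengths for large $N$ gives, in our normalization, $\pi^2/J\approx4.4\,T_0$. At finite interaction they optimized numerically for several atoms, and they left tolerance of number fluctuations as an extension. We use more controls. In return we obtain the optimal time, a proof for all large $N$ with an interaction that does not grow with $N$, and a source of uncertain number.

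Several ingredients are known. For one particle, $T_0$ is the minimum transfer time [11]. Bounds on boson transport that do not depend on the interaction were proved for general lattices in Ref. [12]. Compensating the interaction shift by a chirp underlies autoresonance [13] and time-optimal transfer in a double well [14]. Fast control of a weakly nonlinear oscillator by large displacements is due to Ref. [15], and amplification of a Hamiltonian by alternating squeezing to Ref. [16]. We control fluctuations by Hepp's method [17]. What is new is the many-body law (1) for conditional transfer.

Section II gives the equations of motion and an error bound for the mean-field approximation. Section III states and proves the two main results. Section IV discusses their limitations and treats the static device.

## II. EQUATIONS OF MOTION

We use the three-mode model of Ref. [2], but keep the source as a quantum mode that can be depleted. With $\hbar=1$ and $n_i=b_i^\dagger b_i$,

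$$H=\sum_{i=l,m,r}\Big(\epsilon_in_i+\frac{U_i}{2}b_i^{\dagger2}b_i^2\Big)+iJ_l(b_m^\dagger b_l-b_l^\dagger b_m)+iJ_r(b_r^\dagger b_m-b_m^\dagger b_r).\tag{2}$$

The usual real hopping terms take this form after $b_m\to ib_m$, $b_r\to-b_r$. A *protocol* is a choice of piecewise continuous real functions $\epsilon_i(t)$, $J_{l,r}(t)$ and $U_m(t)$ with

$$0\le J_l,J_r\le J,\qquad 0\le U_m\le U.\tag{3}$$

The interactions in the source and drain are constant and of mean-field strength, $N|U_{l,r}|\le\lambda$. The numbers $J$, $U$ and $\lambda$ do not depend on $N$. Initially the source is in a coherent state, the gate holds $k\le K$ atoms, and the drain is empty:

$$\Psi_k(0)=|\sqrt N\rangle_l\,|k\rangle_m\,|0\rangle_r .\tag{4}$$

The mean-field equations are

$$\dot z_i=(Az)_i-i(\epsilon_i+U_i|z_i|^2)z_i,\qquad Az=(-J_lz_m,\;J_lz_l-J_rz_r,\;J_rz_m).\tag{5}$$

The matrix $A$ is real and antisymmetric, so $|z|$ is conserved.

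Let $D(z)$ be the displacement operator. In the frame displaced by a solution $z(t)$, the linear terms of $H$ cancel. Up to a constant the Hamiltonian becomes $H_2+H_3$, where $H_2$ is quadratic and

$$H_3=\sum_iU_i\Big(z_ib_i^{\dagger2}b_i+\bar z_ib_i^\dagger b_i^2+\tfrac12b_i^{\dagger2}b_i^2\Big).$$

The Heisenberg equations for $H_2$ have the form of the linearization of Eq. (5),

$$\dot u_i=(Au)_i-i(\epsilon_i+2U_i|z_i|^2)u_i-iU_iz_i^2\bar u_i.\tag{6}$$

Let $s(t)$ be the norm of the real-linear propagator of Eq. (6). Under $H_2$, each $b_i(t)$ is a linear combination of the $b_j$ and $b_j^\dagger$ with coefficients at most $s$ in modulus. Let $\chi(t)$ be the evolution of $|0,k,0\rangle$ under $H_2$. A product of $p\le4$ mode operators applied to $\chi$ then has norm at most $Cs^p$, where $C$ depends only on $K$.

Suppose the exact state $\Psi$ starts from $D(z(0))|0,k,0\rangle$. Duhamel's formula bounds its distance from $D(z)\chi$ by $\int\|H_3\chi\|dt$. Thus, up to an overall phase,

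$$\|\Psi-D(z)\chi\|\le C\int dt\sum_i|U_i|\big(|z_i|s^3+s^4\big).\tag{7}$$

The same estimate of operator products gives

$$\|(n_i-|z_i|^2)D(z)\chi\|\le C(|z_i|s+s^2).\tag{8}$$

No domain problems arise, because $H$ is a finite matrix at each total atom number and our comparison states have finite moments of all orders.

## III. THREE-WELL STRUCTURE

The first result limits every device.

**Theorem 1.** Let $0\le J_{l,r}\le J$, and let all $\epsilon_i(t)$ and $U_i(t)$ be arbitrary. Take any initial state with $\langle n_l\rangle=N$, $\langle n_m\rangle=k$ and $\langle n_r\rangle=0$, and put $\delta=\arctan\sqrt{2k/N}$. If $\sqrt2JT+\delta\le\pi$, then

$$\langle n_r(T)\rangle\le(N+k)\sin^4\!\big(JT/\sqrt2+\delta/2\big).\tag{9}$$

The second result attains this limit with any prescribed switching characteristic.

**Theorem 2.** Fix $J,U>0$, $\lambda\ge0$, $0<T\le T_0$, $0<\eta<1$, and a set $S\subset\{0,\dots,K\}$. For all sufficiently large $N$ there is a protocol of duration $T$ such that, for each initial state (4) and with probability at least $1-\eta$,

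$$\big|n_r/N-\sin^4(JT/\sqrt2)\big|\le\eta\quad\text{if }k\in S,\qquad\quad (n_m+n_r)/N\le\eta\quad\text{if }k\notin S.$$

The choice $K=1$, $S=\{1\}$ gives Eq. (1). A threshold set $S$ gives a differential gain of the same size between any two consecutive gate numbers.

Changing the phase of the source in Eq. (4) amounts to a rotation generated by the total number, which commutes with $H$. Theorem 2 therefore holds for every source phase, and for a Poisson mixture of number states.

### A. Speed limit

We first prove Theorem 1. Put $x_i=[\langle n_i\rangle/(N+k)]^{1/2}$, so that $\sum_ix_i^2=1$. The on-site terms commute with the populations, and

$$\frac{d\langle n_l\rangle}{dt}=-2J_l\,\mathrm{Re}\langle b_l^\dagger b_m\rangle,\qquad\frac{d\langle n_r\rangle}{dt}=2J_r\,\mathrm{Re}\langle b_r^\dagger b_m\rangle .$$

By the Cauchy-Schwarz inequality, $x_l$ and $x_r$ are Lipschitz and almost everywhere

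$$|\dot x_l|\le Jx_m,\qquad|\dot x_r|\le Jx_m.\tag{10}$$

Let $v=x_l+x_r$, $w=x_l-x_r$ and $R=\sqrt{2-v^2}$. Then $|\dot v|+|\dot w|\le2Jx_m$ and $2x_m^2=R^2-w^2$. Define

$$F=\begin{cases}1-2x_r,&v\ge1,\\ w/R,&v\le1.\end{cases}$$

The two expressions agree at $v=1$, so $F$ is Lipschitz.

For $v\ge1$ we have $x_l\ge1-x_r$. Hence $x_m^2\le2x_r(1-x_r)=(1-F^2)/2$, while $|\dot F|\le2Jx_m$.

For $v\le1$ we have $\dot F=\dot w/R+wv\dot v/R^3$ and $|w|v\le1\le R^2$. Hence $|\dot F|\le2Jx_m/R$, while $x_m^2/R^2=(1-F^2)/2$.

In both regions, therefore, $|\dot F|\le\sqrt2J\sqrt{1-F^2}$. Since $F(0)=\cos\delta$, integration gives $F(T)\ge\cos(\sqrt2JT+\delta)$.

Finally, $F\le1-2x_r$ everywhere. Indeed, for $v\le1$ we have $1-2x_r=w+1-v$, and

$$|F-w|\le1-\frac1R=\frac{(1-v)(1+v)}{R(R+1)}\le1-v .$$

Thus $x_r(T)\le\sin^2(JT/\sqrt2+\delta/2)$, which is Eq. (9).

### B. Mean-field

We now construct the second stage of the protocol. It has three parameters, all fixed as $N\to\infty$: a final angle $0<\Theta<\pi$, a detuning factor $g$, and a seed amplitude $\alpha$. Put

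$$\kappa=\sec^2(\Theta/2),\qquad q=3\kappa(2+\lambda T),$$

and require $g\ge6q^2$. The target trajectory is that of noninteracting atoms,

$$a(\theta)=\sqrt N\Big(\cos^2\frac\theta2,\ \frac{\sin\theta}{\sqrt2},\ \sin^2\frac\theta2\Big).$$

The angle runs from the small value $\theta_0$ at which $a_m=\alpha$ up to $\Theta$. It is convenient to use $y=\tan(\theta/2)/\tan(\theta_0/2)\ge1$. The half-angle formula for $\sin\theta$ gives

$$\frac{dy}y=\frac{d\theta}{\sin\theta},\qquad a_m\ge\frac{\alpha y}\kappa,\qquad\frac\theta{\sin\theta}\le\kappa.\tag{11}$$

Choose the controls

$$\dot\theta=\min\Big\{\sqrt2J,\ \frac{Ua_m^2\sin\theta}{g}\Big\},\qquad J_l=J_r=\frac{\dot\theta}{\sqrt2},\qquad U_m=\frac{g\dot\theta}{a_m^2\sin\theta},\qquad\epsilon_i=-U_ia_i^2.\tag{12}$$

They satisfy Eq. (3). By Eq. (11), the duration of the stage obeys

$$t_2\le\frac{\Theta}{\sqrt2J}+\frac gU\int\frac{dy}{y\,a_m^2}\le\frac{\Theta}{\sqrt2J}+\frac{g\kappa^2}{2U\alpha^2}.\tag{13}$$

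We shall arrange that $t_2\le T$.

*Seeded gate.* The detunings cancel the interaction terms along $a$, so $z=a(\theta(t))$ solves Eq. (5) exactly. The final drain population is $N\sin^4(\Theta/2)$.

*Empty gate.* We claim that the solution starting from $(\sqrt N,0,0)$ satisfies

$$|z_m|\le\frac qg\,a_m,\qquad|z_r|\le\frac qg\sqrt N.\tag{14}$$

Put $\rho=|z_m|/a_m$ and $Z=(z_l-z_r)/\sqrt2$. Equation (5) gives

$$\dot z_m=\dot\theta Z+i\omega z_m,\qquad\dot Z=-\dot\theta z_m+\xi,\qquad\omega=\frac{g\dot\theta(1-\rho^2)}{\sin\theta}.$$

The term $\xi$ comes from the outer wells and obeys $|\xi|\le\lambda\sqrt N$. The deviation from adiabatic following, $\zeta=z_m-iZ\sin\theta/g$, satisfies

$$\dot\zeta=i\omega\zeta+\dot\theta\rho^2Z+\frac{i\dot\theta}g(z_m\sin\theta-Z\cos\theta)-\frac{i\xi\sin\theta}g .$$

The first term on the right does not change $|\zeta|$. Also $|Z|^2+|z_m|^2\le N$, and initially $|\zeta|\le\sqrt N\theta_0/g$. As long as $\rho\le q/g$, integration therefore gives

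$$|z_m|\le|\zeta|+\frac{\sqrt N\,\theta}g\le\sqrt N\,\theta\Big(\frac{q^2}{g^2}+\frac{2+\lambda T}g\Big).$$

Divide by $a_m$ and use Eq. (11), $\kappa\le q/6$ and $g\ge6q^2$. The result is

$$\rho\le\sqrt2\Big(\frac1{36}+\frac13\Big)\frac qg<\frac qg .$$

Since $\rho$ starts at zero, it never reaches $q/g$. This proves the first bound in Eq. (14). The second follows by integrating $d|z_r|/dt\le\dot\theta|z_m|/\sqrt2$.

### C. Second-quantization results

We next show that the exact state follows these two trajectories. This requires a bound on $s$ that remains useful while the gate grows from $\alpha^2$ atoms to order $N$.

For the seeded gate, $z=a$ is real and Eq. (6) becomes

$$\dot u_i=(Au)_i-2iU_ia_i^2\,\mathrm{Re}\,u_i .$$

The real part of $u$ only rotates, and it drives the imaginary part linearly. There is thus no exponential instability, and

$$s\le1+2\int dt\,\max_i|U_i|a_i^2\le1+2\lambda T+2g\ln y .$$

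For the empty gate, only the last term of Eq. (6) changes $|u|$. By Eqs. (12) and (14),

$$s\le\exp\int dt\,\max_i|U_i||z_i|^2\le e^{\lambda T}y^{q^2/g}\le e^{\lambda T}y^{1/6}.$$

In both cases $s\le Cgy^{1/6}$ and $|z_m|\le a_m$, where $C$ may now also depend on $\lambda T$.

Since $U_m\,dt=g\,dy/(ya_m^2)$, the gate contributes to Eq. (7) at most

$$C\int_1^\infty\frac{dy}y\Big(\frac{\kappa g^4y^{1/2}}{\alpha y}+\frac{\kappa^2g^5y^{2/3}}{\alpha^2y^2}\Big).$$

This integral converges and is independent of $N$. Equation (11) also gives $y\le\kappa\sqrt N/\alpha$, so $s=O(N^{1/12})$. The outer wells therefore contribute at most $C\lambda T\max_t(s^3N^{-1/2}+s^4N^{-1})=O(N^{-1/4})$. Altogether,

$$\|\Psi-D(z)\chi\|\le C\Big(\frac{\kappa g^4}\alpha+\frac{\kappa^2g^5}{\alpha^2}\Big)+O(N^{-1/4}).\tag{15}$$

By Eq. (8), the populations in the state $D(z)\chi$ deviate from $|z_i|^2$ by $O(N^{7/12})$ in root mean square. A seed whose size is independent of $N$ thus suffices to switch the whole condensate.

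### D. Loading the gate

The first stage must create the seed in negligible time. During it we set $J_r=\epsilon_r=0$ and $\epsilon_l=-U_lN$. Write $b=b_m$ and $n=n_m$. We use three pulses, with the other gate controls set to zero in each:

- A rotation $e^{-i\varphi n}$, made by a detuning $\epsilon_m$ lasting $1/(J\sqrt N)$.
- A Kerr pulse $e^{-i\tau n(n-1)/2}$, made by $U_m=U$ for a time $\tau/U$.
- A displacement $D(c)=e^{c(b^\dagger-b)}$, $c>0$, made by $J_l=J$ for a time $c/(J\sqrt N)$. Complex $c$ is obtained with rotations.

Call a finite product of these operators and a global phase a *sequence*. Its *area* $\tau_{\rm tot}$ is the sum of its parameters $\tau$. A fixed sequence lasts $t_1=\tau_{\rm tot}/U+O(N^{-1/2})$.

To bound its error, displace $b_l$ by $\sqrt N$, so that the source is in the vacuum. Two terms are absent from the ideal evolution. One is the source Hamiltonian, which, without its constant part, has norm $N|U_l|/\sqrt2$ on the vacuum. The other is $iJ_l(b^\dagger b_l-b_l^\dagger b)$, which acts only for a time $O(N^{-1/2})$. Duhamel's formula shows that the sequence acts on the gate, leaving the source unchanged, with a norm error at most

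$$\lambda\tau_{\rm tot}/U+O(N^{-1/2}).\tag{16}$$

The following form of the fast control of Ref. [15] is what we need. We prove it for these pulses.

**Lemma.** The states $|0\rangle,\dots,|K\rangle$ can be mapped, to any accuracy, onto any $K+1$ orthonormal vectors by a sequence of arbitrarily small area.

*Proof.* Let $\mathcal G$ be the set of unitaries that sequences of arbitrarily small area approximate to any accuracy on any finite set of vectors. It contains rotations and displacements. It is closed under products and under strong limits that are unitary.

We use the Trotter formula in the following form [18]. Suppose a finite sum of self-adjoint operators $Y_j$ is essentially self-adjoint on a subspace of their common domain. Then $(\prod_je^{-iY_j/L})^L$ converges strongly to $e^{-i\sum_jY_j}$ as $L\to\infty$. Below, the subspace is always that of finite combinations of number states.

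(i) *Squeezing.* Put $X=b+b^\dagger$. For $\beta,c>0$,

$$D(c)^\dagger e^{-i\beta(n-c^2)^2/2c^2}D(c)=e^{-i\beta(X+n/c)^2/2}.$$

The left side is a sequence of area $\beta/c^2$. As $c\to\infty$, the operator $X+n/c$ converges to $X$ on a common core, so bounded continuous functions of it converge strongly [19]. Hence the shear $e^{-i\beta X^2/2}$ lies in $\mathcal G$.

By the singular value decomposition of its symplectic matrix, a shear is a squeeze between two rotations, and every squeezing strength occurs for some $\beta$. So $\mathcal G$ contains all squeezing operators. These include their own inverses.

(ii) *Kerr pulses of any area.* Conjugating $n+\frac12$ by a squeeze and a rotation gives

$$Y_\varphi=(n+\tfrac12)\cosh2r+\tfrac12(e^{-2i\varphi}b^2+e^{2i\varphi}b^{\dagger2})\sinh2r .$$

On averaging the square over $\varphi=0,\pi/3,2\pi/3$, all terms that change $n$ cancel:

$$\tfrac13\sum_\varphi Y_\varphi^2=\Gamma(n+\tfrac12)^2+\text{const},\qquad\Gamma=\cosh^22r+\tfrac12\sinh^22r .$$

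By (i) and the Trotter formula, $e^{-i\beta(n+1/2)^2}$ is approximated by sequences of area arbitrarily close to $2\beta/\Gamma$. Letting $r\to\infty$ shows that every Kerr pulse lies in $\mathcal G$.

(iii) *Single transitions.* For integers $j\ge0$ and $M\ge j+2$, let $P=e^{-i\pi(n-j)(n-j-1)/M}$. Then $P\in\mathcal G$ and $P^M=1$. Conjugation by $P$ multiplies the matrix element of $b^\dagger$ for $n\to n+1$ by $e^{-2\pi i(n-j)/M}$.

Averaging $cb^\dagger-\bar cb$ over the $M$ conjugations therefore keeps only the transitions with $n\equiv j\pmod M$. The average consists of $2\times2$ blocks, and the Trotter formula puts its exponential in $\mathcal G$. Letting $M\to\infty$ gives

$$\exp\big[\sqrt{j+1}\,\big(c\,|j+1\rangle\langle j|-\bar c\,|j\rangle\langle j+1|\big)\big]\in\mathcal G .$$

These operators generate $SU(d)$ on the first $d$ number states, for every $d$. Truncate the target vectors to $d>K+1$ levels and orthonormalize them. The error vanishes as $d\to\infty$, and $SU(d)$ maps $|0\rangle,\dots,|K\rangle$ onto the resulting vectors. ∎

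### E. Choice of parameters

We now complete the proof of Theorem 2. The first stage should map

$$|k\rangle\to D(\alpha)|k\rangle\quad(k\in S),\qquad\quad|k\rangle\to|k\rangle\quad(k\notin S).\tag{17}$$

Since $\langle j|D(\alpha)|k\rangle\to0$ as $\alpha\to\infty$, these targets are arbitrarily close to an orthonormal family for large $\alpha$. Choose the parameters in the following order.

1. Take $\Theta<\sqrt2JT$ with $\sin^4(JT/\sqrt2)-\sin^4(\Theta/2)<\eta/2$.
2. Take $g\ge6q^2$ with $2q^2/g^2<\eta/2$.
3. Take $\alpha$ so large that the right side of Eq. (13) is less than $T$, the $N$-independent part of Eq. (15) is less than $\eta/8$, and the targets (17) are within $\eta/8$ of an orthonormal family.
4. By the Lemma, take a sequence that reaches this family within $\eta/8$. Make its area so small that $\tau_{\rm tot}/U$ is less than the time left over in step 3, and $\lambda\tau_{\rm tot}/U<\eta/8$.

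None of these choices depends on $N$. For large $N$ we have $t_1+t_2<T$, and both barriers are closed for the remaining time.

Up to the stated errors, the first stage produces $D(z)|0,k,0\rangle$. Here $z=(\sqrt N,0,0)$ for $k\notin S$, and $z=(\sqrt N,\alpha,0)=a(\theta_0)+O(N^{-1/2})$ for $k\in S$. These are the initial conditions of Sec. III B.

By Eqs. (15) and (16), the final state is within $\eta/2+o(1)$ in norm of the corresponding state $D(z)\chi$. In that state, Eq. (14), steps 1 and 2, and Chebyshev's inequality show that the conclusion of Theorem 2 fails with probability $o(1)$. In the exact state it therefore fails with probability at most $(\eta/2+o(1))^2<\eta$. This proves Theorem 2.

## IV. DISCUSSION

Theorems 1 and 2 determine the optimal gain at every interaction time up to that of complete transfer. We now consider what they require of a trapped device, and what remains possible without modulation.

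### A. Trapped atom transistor

In units of the inverse tunneling frequency, complete switching takes a time $\pi/\sqrt2\approx2.2$, compared with the value 20 used in Ref. [2]. With the estimate $J\approx\pi\times10^2\ \mathrm{s}^{-1}$ made there, $T_0\approx7$ ms.

This figure is the limit of the three-mode model and should not be read as an experimental design. We have not estimated how large $N$ must be, and the loading sequence of the Lemma is long. The detunings reach the order $J\sqrt N$ and must stay below the level spacing of the wells. Atom loss is neglected. The gate interaction must be tunable separately from that of the outer wells. Whether Eq. (1) can be attained with constant $U_m$ remains open.

Some departure from the mean-field regime is unavoidable. If $NU_m$ is also bounded, Eq. (6) gives a bound on $s$ that is independent of $N$ and of the detunings. Equations (7) and (8) then show that all inputs $k\le K$ give the same limiting drain fraction. No protocol of fixed duration can then switch a finite fraction of a large condensate with one atom.

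### B. Static transistor

Unbounded gain is also possible with constant parameters, as in Ref. [2], at the price of a longer time and a stronger interaction. The mechanism is the conditional phase used for two species in Ref. [8]. Take

$$J_l=J_r=J,\quad U_m=U,\quad\epsilon_m=3U,\quad\epsilon_{l,r}=U_{l,r}=0,\quad T=3\pi U/J^2 .$$

The source may now be in any state with mean $N\ge1$ and $\langle n_l^2\rangle=O(N^2)$. We show that

$$\frac{\langle n_r(T)\rangle}N=O\Big(\frac{NJ^2}{U^2}\Big)\ \text{ for }k=0,\qquad\frac{\langle n_l(T)\rangle}N=O\Big(\frac{NJ^2}{U^2}\Big)\ \text{ for }k=1.\tag{18}$$

The mode $(b_l+b_r)/\sqrt2$ decouples. Put $B=(b_l-b_r)/\sqrt2$ and $\gamma=\sqrt2J$. After a change of phase of $b$,

$$H=H_0-\gamma(b^\dagger B+B^\dagger b),\qquad H_0=Un(n+5)/2 .$$

The level spacings of $H_0$ are $\Delta_n=(n+3)U$. Because the drain is initially empty, the two populations in Eq. (18) both equal $\frac12\|[B(T)-(-1)^kB]\Psi(0)\|^2$, where $B(T)$ is the Heisenberg operator.

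Let $|p,k\rangle$ have $p$ atoms in the mode $B$, and put $\sigma=\gamma\sqrt{p+1}/U$. In the sector containing this state, the hopping is bounded relative to $H_0+U$ with a bound $O(\sigma)$, uniformly in $p$. For $\sigma$ below an absolute constant, regular perturbation theory [20] gives an eigenvalue $E_p$ with normalized eigenvector

$$\phi_p=|p,k\rangle+\frac{\gamma\sqrt{(k+1)p}}{\Delta_k}|p-1,k+1\rangle-\frac{\gamma\sqrt{k(p+1)}}{\Delta_{k-1}}|p+1,k-1\rangle+O(\sigma^2).$$

The remainder estimate also holds after multiplication by $n+1$. Taking the matrix element of $[B,H]=-\gamma b$ gives, for $p\ge1$,

$$E_p-E_{p-1}=-\gamma\frac{\langle\phi_{p-1}|b|\phi_p\rangle}{\langle\phi_{p-1}|B|\phi_p\rangle}=-\gamma^2\Big(\frac{k+1}{\Delta_k}-\frac k{\Delta_{k-1}}\Big)+O\Big(\frac{\sigma\gamma^2}U\Big).$$

Thus $(E_p-E_{p-1})T$ equals $-2\pi+O(\sigma)$ for $k=0$ and $-\pi+O(\sigma)$ for $k=1$. Since $\phi_p=|p,k\rangle+O(\sigma)$,

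$$\big\|[B(T)-(-1)^kB]\,|p,k\rangle\big\|\le C\sigma\sqrt{p+1}.$$

For $p=0$ this follows from the estimate of $\phi_0$ alone, and for larger $\sigma$ it is trivial. Different sectors are orthogonal, and $p$ is at most the initial source number. Summing the squares proves Eq. (18).

Energy conservation gives $3U\langle n\rangle\le3Uk+2\gamma\sqrt{(N+1)\langle n\rangle}$. With $U=J\sqrt{N/\eta}$ and $\eta<1$, the gate therefore holds $O(1)$ atoms throughout. The gain is $N[1-O(\eta)]-O(1)$, and the switching time is $3\pi\sqrt{N/\eta}/J$. This dependence on $N$ is optimal for a gate of bounded population, because Eq. (10) implies

$$\langle n_r(T)\rangle\le J^2T^2\max_t\langle n_m\rangle .$$

In summary, the gain of the triple-well transistor is limited only by the number of source atoms and by the tunneling rate. A gate that stays nearly empty needs a time of order $\sqrt N/J$ to switch $N$ atoms. A gate that is allowed to fill can do so, under the control of one atom, in the minimum transfer time $\pi/(\sqrt2J)$.
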